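\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ber}{Bernoulli}

\title[An elementary proof of log-periodic degree tails]{An elementary proof of the
log-periodic degree tails for a family of evolving networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $j\ge1$ be an integer, let $0<p<1$, and let $\{p_k\}$ be the law whose probability generating
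function (pgf) solves
\[
  (1+2p)\,g(x)=2p\,x^{j}+g\bigl(x-px+px^{2}\bigr).
\]
Feng, Fu and Sun proved that $p_k\sim k^{-1-\rho}\,\Psi_j(\log_\lambda k)$, where $\lambda=1+p$,
$\rho=\log(1+2p)/\log(1+p)$, and $\Psi_j$ is a continuous, strictly positive function of period $1$
whose Fourier coefficients they computed. Their proof goes through a local limit theorem for a
Galton-Watson process. We give a short proof of the full theorem by induction on the recurrence
satisfied by the $p_k$. It needs no local limit theorem, no characteristic functions and no
information about the density of the martingale limit. It also improves the relative error from
$o(1)$ to $O(k^{-1/4})$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Growing random networks often have degree distributions with power-law tails \cite{BA99}. When the
network grows by a fixed factor in each step, the power law may carry a correction that is periodic
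in the logarithm of the degree. Two examples are the treelike fast-growth model of Feng and Hu
\cite{FH17} and the homogeneous evolving network of Feng, Li and Hu \cite{FLH23}. The pgfs
$g(x)=\sum_k p_kx^k$ of their limiting degree laws solve
\begin{equation}\label{eq:main}
  (1+2p)\,g(x)=2p\,x^{j}+g\bigl(x-px+px^{2}\bigr),\qquad 0\le x\le1,
\end{equation}
with $j=1$ and $j=2$ respectively. Here $j$ is the degree of a newborn vertex, and in each step every
edge at a vertex gives that vertex one further edge with probability $p$.

Conjectures on the decay of $p_k$ were made in both papers. Feng, Fu and Sun \cite{FFS26} settled them
by showing that, for every $j$, the sequence $p_k$ is asymptotic to a power of $k$ times a positive
periodic function of $\log k$. They write $p_k$ as a mixture of point probabilities of a
Galton-Watson process and estimate each term. This takes a decay estimate for characteristic
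functions, uniform exponential moments, a local bound in the right tail, and a local limit theorem of
the type due to Dubuc and Seneta \cite{DS76}. Positivity of the periodic factor is deduced from a
further theorem, quoted from the literature, that the martingale limit has a strictly positive
density. Another route to periodic asymptotics for such equations is analytic continuation followed
by singularity analysis, as in Odlyzko \cite{Odl82} and Teufl \cite{Teu07}.

We prove the main theorem of \cite{FFS26} without any of these tools. The recurrence for the
coefficients of \eqref{eq:main} expresses $p_k$, up to a constant factor and a negligible error, as
an average of the $p_l$ with $l$ near $k/\lambda$, where $\lambda=1+p$. An induction shows that $p_l$
is almost constant over the range of this average, and the asymptotic follows by telescoping.

The scheme of bounding first differences by induction and then telescoping along geometric
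progressions is taken from the work of Janson, Lavault and Louchard on leader election
\cite[Sections~1--2]{JLL08}, where the differences are controlled by a monotone coupling. We do not
invoke their theorems. Our contribution is to observe that the scheme applies to \eqref{eq:main},
with the unimodality of the binomial law in place of the coupling, and that the resulting error term
also yields strict positivity.

Section~\ref{sec:results} gives the precise statement. Section~\ref{sec:rep} contains the two
descriptions of $p_k$ that we use, Section~\ref{sec:local} bounds the differences $p_k-p_{k-1}$, and
Section~\ref{sec:sharp} proves the theorem.

\section{Main results}
\label{sec:results}

Fix an integer $j\ge1$ and $0<p<1$. In the notation of \cite{FFS26}, let
\[
  q=1-p,\qquad \lambda=1+p,\qquad a=1+2p,\qquad
  \rho=\frac{\log a}{\log\lambda},\qquad \chi=\frac{2\pi}{\log\lambda}.
\]
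Thus $a=\lambda^\rho$, and $1<\rho<2$ because $\lambda<a<\lambda^2$. All constants may depend on $p$
and $j$. Let $(D_n^*)_{n\ge0}$ be the Galton-Watson process with $D_0^*=j$ and offspring law
$1+\Ber(p)$, and let $V_j=\lim_n\lambda^{-n}D_n^*$. Splitting the population by ancestor shows that
$V_j$ is the sum of $j$ independent copies of the single-ancestor martingale limit. The existence of
this limit, and of a unique pgf $g(x)=\sum_kp_kx^k$ solving \eqref{eq:main}, is checked in
Section~\ref{sec:rep}.

\begin{theorem}[Sharp asymptotics]\label{thm:main}
There is a continuous, strictly positive function $\Psi_j$ of period $1$ such that
\begin{equation}\label{eq:sharp}
  p_k=k^{-1-\rho}\,\Psi_j(\log_\lambda k)+O\bigl(k^{-5/4-\rho}\bigr),\qquad k\to\infty .
\end{equation}
Its Fourier coefficients are
\begin{equation}\label{eq:fourier}
  \widehat\Psi_j(m):=\int_0^1\Psi_j(u)e^{2\pi imu}\,du
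  =\frac{2p}{a\log\lambda}\,\EE\bigl[V_j^{\,\rho+i\chi m}\bigr],\qquad m\in\Z .
\end{equation}
\end{theorem}

With the weaker remainder $o(k^{-1-\rho})$, this is \cite[Theorem~2.1]{FFS26}, where the expectation
in \eqref{eq:fourier} is written $\mathcal M_j(\rho+1+i\chi m)$. Since $\Psi_j$ lies between two
positive constants, the order conjectured in \cite{FLH23} follows at once.

\begin{corollary}[Power-law order; \cite{FFS26}]\label{cor:theta}
$p_k=\Theta(k^{-1-\rho})$ as $k\to\infty$.
\end{corollary}

\paragraph{Strategy of proof.}
The recurrence writes $ap_k$ as a sum of the $p_l$ with weights of total mass about $\lambda^{-1}$,
concentrated on $\abs{l-k/\lambda}\le k^{2/3}$. After differencing in $k$, the factor $\lambda^{-1}$
becomes $\lambda^{-2}$ (Lemma~\ref{lem:weights}). The differences of $p_k$ therefore decay almost
like $k^{-2-\rho}$ (Proposition~\ref{prop:diff}), which is enough to replace every $p_l$ in the sum by
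its value at the centre. Hence $k^{1+\rho}p_k$ changes by only $O(k^{-1/4})$ when $k$ is multiplied by
$\lambda$, and these changes are summable. The branching process is needed only to identify the
Fourier coefficients.

\section{The branching-process representation and the recurrence}
\label{sec:rep}

The facts in this section are known \cite{FH17,FLH23,FFS26}, and we include their short proofs. Let
$f(x)=qx+px^2$ be the offspring pgf and $f^{(n)}$ its $n$-th iterate, so that $D_n^*$ has pgf
$f^{(n)}(x)^j$. Equation \eqref{eq:main} reads $a\,g(x)=2px^j+g(f(x))$. Iterating it gives
\[
  g(x)=\frac{2p}{a}\sum_{n=0}^{N-1}a^{-n}f^{(n)}(x)^j+a^{-N}g\bigl(f^{(N)}(x)\bigr).
\]
If $g$ is a pgf, the last term tends to $0$ on $[0,1]$ as $N\to\infty$. Conversely, the resulting
infinite series solves \eqref{eq:main}, and it is a pgf because $\frac{2p}{a}\sum_{n\ge0} a^{-n}=1$.
So there is exactly one pgf solution, and
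\begin{equation}\label{eq:mix}
  p_k=\frac{2p}{a}\sum_{n\ge0}a^{-n}\,\PP(D_n^*=k).
\end{equation}
The martingale $M_n=\lambda^{-n}D_n^*$ satisfies $\EE(M_{n+1}-M_n)^2=jpq\,\lambda^{-n-2}$. It is
therefore bounded in $L^2$ and converges almost surely, which defines $V_j$.

For integers $k,l\ge0$ put
\[
  b_{k,l}:=[x^k]f(x)^l=\PP\bigl(\Bin(l,p)=k-l\bigr),
\]
which vanishes unless $k/2\le l\le k$. Extracting the coefficient of $x^k$ in \eqref{eq:main} gives
the recurrence
\begin{equation}\label{eq:rec}
  a\,p_k=2p\,\mathbf 1_{\{k=j\}}+\sum_{l}b_{k,l}\,p_l .
\end{equation}
In particular $p_j>0$. Since $b_{k,k-1}>0$ for $k\ge2$, it follows that $p_k>0$ for all $k\ge j$.

\section{Local estimates for the recurrence}
\label{sec:local}

For $k\ge1$ define
\[
  \Delta_{k,l}:=b_{k,l}-b_{k-1,l},\qquad \bar k:=\lfloor k/\lambda\rfloor,\qquad
  J_k:=\bigl\{l\in\Z:\abs{l-k/\lambda}\le k^{2/3}\bigr\}.
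\]
For large $k$ we have $\bar k\in J_k\subset\{j,\dots,k-1\}$, and $k/l\to\lambda$ uniformly over
$l\in J_k$ as $k\to\infty$.

\subsection{The binomial weights}

\begin{lemma}\label{lem:weights}
As $k\to\infty$,
\begin{gather}
  \sum_{l\notin J_k}\bigl(b_{k,l}+b_{k-1,l}\bigr)=O(k^{-4}),\label{eq:tail}\\
  \sum_l b_{k,l}=\lambda^{-1}+O(p^k),\qquad \sum_l\Delta_{k,l}=(-p)^k,\label{eq:mass}\\
  \sum_l\abs{l-\bar k}\,\abs{\Delta_{k,l}}\longrightarrow\lambda^{-2}.\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
Hoeffding's inequality \cite{Hoe63} states that
$\PP(\abs{\Bin(l,p)-lp}\ge t)\le2e^{-2t^2/l}$ for $l\ge1$ and $t>0$. For large $k$, only
$1\le l\le k$ contribute to \eqref{eq:tail}, and $l\notin J_k$ forces both $\abs{k-\lambda l}$ and
$\abs{k-1-\lambda l}$ to exceed $k^{2/3}$. So the sum in \eqref{eq:tail} is at most
$4k\exp(-2k^{1/3})$.

Since $1-f(x)=(1-x)(1+px)$, we have
\[
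  \sum_{l\ge0}f(x)^l=\frac1{(1-x)(1+px)},\qquad
  \sum_{l\ge0}(l+1)f(x)^l=\frac1{(1-x)^2(1+px)^2}.
\]
As $\Delta_{k,l}=[x^k](1-x)f(x)^l$, comparing coefficients gives
\[
  \sum_lb_{k,l}=\sum_{r=0}^k(-p)^r,\qquad \sum_l\Delta_{k,l}=(-p)^k,\qquad
  \sum_l(l+1)\Delta_{k,l}=\sum_{r=0}^k(r+1)(-p)^r .
\]
The first two identities prove \eqref{eq:mass}.

For \eqref{eq:key} we use the unimodality of the binomial law: for every integer $r$, the difference
$\PP(\Bin(l,p)=r)-\PP(\Bin(l,p)=r-1)$ is nonnegative if $r\le(l+1)p$ and nonpositive otherwise. With
$r=k-l$, this says that $\Delta_{k,l}\ge0$ if $k\le\lambda l+p$, and $\Delta_{k,l}\le0$ otherwise. If
$l>\bar k$ then $\lambda l>k$, while if $l<\bar k$ then $\lambda l+p\le k-1$. Hence
$(l-\bar k)\Delta_{k,l}\ge0$ for every $l$, and the absolute values can be dropped:
\[
  \sum_l\abs{l-\bar k}\,\abs{\Delta_{k,l}}
  =\sum_{r=0}^k(r+1)(-p)^r-(\bar k+1)(-p)^k\longrightarrow\frac1{(1+p)^2}.\qedhere
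\]
\end{proof}

\subsection{A bound for the first differences}

\begin{proposition}\label{prop:diff}
For every fixed $\beta<2+\rho$, we have $d_k:=p_k-p_{k-1}=O(k^{-\beta})$.
\end{proposition}

\begin{proof}
Let $k$ be large. By \eqref{eq:rec} and \eqref{eq:mass},
\[
  a\,d_k=\sum_l\Delta_{k,l}\,p_l=\sum_l\Delta_{k,l}\,(p_l-p_{\bar k})+(-p)^kp_{\bar k}.
\]
We bound $\abs{p_l-p_{\bar k}}$ by $\abs{l-\bar k}\max_{r\in J_k}\abs{d_r}$ when $l\in J_k$, and by
$1$ otherwise. Then \eqref{eq:key}, \eqref{eq:tail} and $a=\lambda^\rho$ give
\[
  \abs{d_k}\le\bigl(\lambda^{-2-\rho}+o(1)\bigr)\max_{l\in J_k}\abs{d_l}+O(k^{-4}).
\]
Fix $\theta$ with $\lambda^{\beta-2-\rho}<\theta<1$ and multiply by $k^\beta$. Since $\beta<4$ and
$k/l\to\lambda$ uniformly on $J_k$, there is $k_0$ such that
\[
  k^\beta\abs{d_k}\le\theta\max_{1\le l<k}l^\beta\abs{d_l}+1,\qquad k\ge k_0 .
\]
Choose $C\ge1/(1-\theta)$ with $k^\beta\abs{d_k}\le C$ for $1\le k<k_0$. By induction the same bound
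holds for all $k$.
\end{proof}

\section{The sharp asymptotic}
\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The periodic factor.} Let $F$ be the piecewise linear function on $[0,\infty)$ that interpolates
the values $F(k)=p_k$. Proposition~\ref{prop:diff} with $\beta=2+\rho-\frac1{12}$ bounds its slope,
and shows that, as $x\to\infty$,
\begin{equation}\label{eq:flat}
  F(y)=F(x)+O\bigl(x^{-5/4-\rho}\bigr)\qquad\text{uniformly for }\abs{y-x}\le2x^{2/3}.
\end{equation}
Take $k=\lfloor\lambda x\rfloor$ in \eqref{eq:rec}. On the left, \eqref{eq:flat} lets us replace $p_k$
by $F(\lambda x)$. On the right, \eqref{eq:tail} lets us restrict the sum to $l\in J_k$. For large $x$
these $l$ satisfy $\abs{l-x}\le2x^{2/3}$, so \eqref{eq:flat} lets us replace each $p_l$ by $F(x)$.
Their weights add up to $\lambda^{-1}+O(k^{-4})$ by \eqref{eq:tail} and \eqref{eq:mass}. Therefore
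\[
  a\,F(\lambda x)=\lambda^{-1}F(x)+O\bigl(x^{-5/4-\rho}\bigr).
\]
As $a\lambda=\lambda^{1+\rho}$, the continuous function $U(t):=\lambda^{(1+\rho)t}F(\lambda^t)$
satisfies
\[
  U(t+1)-U(t)=O(\lambda^{-t/4}),\qquad t\to\infty .
\]
These increments are summable, so $\Psi_j(t):=\lim_{n\to\infty}U(t+n)$, the limit being over integers,
exists locally uniformly on $\R$. It is continuous and has period $1$, and summing the increments gives
\begin{equation}\label{eq:U}
  U(t)=\Psi_j(t)+O(\lambda^{-t/4}),\qquad t\to\infty .
\end{equation}
At $t=\log_\lambda k$ this is \eqref{eq:sharp}.

\smallskip
\emph{Strict positivity.} Put $\sigma=1+\rho+\frac18$. Keeping only the terms $l\in J_k$ in
\eqref{eq:rec}, we get
\[
  k^\sigma p_k\ge\frac1a\sum_{l\in J_k}b_{k,l}\Bigl(\frac kl\Bigr)^{\sigma}\,l^\sigma p_l
  \ge\bigl(\lambda^{1/8}+o(1)\bigr)\min_{j\le l<k}l^\sigma p_l .
\]
The factor in front exceeds $1$ for large $k$, and $p_l>0$ for all $l\ge j$. Hence
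$\inf_{k\ge j}k^\sigma p_k>0$, and so $U(t)\ge c\lambda^{-t/8}$ for some $c>0$ and all large $t$. By
\eqref{eq:U}, $\Psi_j(t)\ge c\lambda^{-t/8}-C\lambda^{-t/4}>0$ for all large $t$. By periodicity,
$\Psi_j>0$ everywhere.

\smallskip
\emph{The Fourier coefficients.} As is customary for log-periodic asymptotics \cite{FGD95}, we read
them off from the singularities of a Dirichlet series. Fix $m\in\Z$, and put $z=\rho+i\chi m$ and
$\phi(u)=\Psi_j(u)e^{2\pi imu}$. We compute in two ways the limit as $\eps\downarrow0$ of
\[
  S(\eps):=(1-\lambda^{-\eps})\sum_{k\ge1}k^{z-\eps}p_k,\qquad 0<\eps<1 .
\]

First, \eqref{eq:sharp} and the uniform continuity of $\phi$ give
\[
  k^{z-\eps}p_k=\int_k^{k+1}\phi(\log_\lambda x)\,x^{-1-\eps}\,dx+o(k^{-1-\eps}),
  \qquad k\to\infty,
\]
uniformly in $\eps$. Since $1-\lambda^{-\eps}\to0$ while $(1-\lambda^{-\eps})\sum_kk^{-1-\eps}$ stays
bounded, the error terms contribute $o(1)$ to $S(\eps)$. Substituting $x=\lambda^u$ and summing over
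periods, we obtain
\[
  S(\eps)=\log\lambda\int_0^1\phi(u)\lambda^{-\eps u}\,du+o(1)
  \longrightarrow\widehat\Psi_j(m)\log\lambda .
\]

Second, $\lambda^z=a$, so \eqref{eq:mix} gives
\[
  S(\eps)=\frac{2p}{a}\sum_{n\ge0}(1-\lambda^{-\eps})\lambda^{-\eps n}\,
  \EE\bigl[M_n^{\,z-\eps}\bigr].
\]
Here $\abs{M_n^{z-\eps}}\le1+M_n^\rho$, and these variables are uniformly integrable because $(M_n)$
is bounded in $L^2$ and $\rho<2$. This justifies the interchange of sums. It also shows that
$\EE[M_n^{z-\eps}]$ is bounded and tends to $\EE[V_j^z]$ as $(n,\eps)\to(\infty,0)$, with the convention
$0^z=0$. The weights $(1-\lambda^{-\eps})\lambda^{-\eps n}$ add up to $1$, and each of them tends to
$0$ with $\eps$. Hence $S(\eps)\to\frac{2p}{a}\EE[V_j^z]$. Equating the two limits proves
\eqref{eq:fourier}.
\end{proof}

\paragraph{Scope of the results.}
The proof covers every $j\ge1$ and every $p\in(0,1)$. Beyond calculus and basic integration theory, it
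uses only Hoeffding's inequality and, for \eqref{eq:fourier}, the convergence of $L^2$-bounded
martingales. Whether $\Psi_j$ is non-constant is a separate question about the moments in
\eqref{eq:fourier}. It is studied in \cite[Section~7]{FFS26}, and we do not revisit it. Those results
apply unchanged, since \eqref{eq:fourier} identifies our $\Psi_j$ with the function constructed there.

\end{document}
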